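# Large deviations for stable trees and for conditioned Galton–Watson trees at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall proved large deviation principles for the Brownian continuum random tree. We extend them to every α-stable tree, 1 < α ≤ 2, and to its height process in Hölder norm. For α < 2 the rate function of the height process is non-local. We prove the same principles for critical Galton–Watson trees with n vertices, at every scale between the typical height and n, assuming only aperiodicity and attraction to an α-stable law. At scale n we obtain a large deviation principle for every critical aperiodic offspring law. As an application we determine two tail constants left open by Fill and Janson.

## 1. Introduction

### 1.1 Previous results

Real trees are compact and rooted at a point $\rho$. We write $\lambda$ for the length measure of a real tree $\mathcal T$ and $L(\mathcal T)=\lambda(\mathcal T)$. If $\mu$ is a probability measure on $\mathcal T$, then $q\lambda$ denotes its absolutely continuous part. LDP means large deviation principle with a good rate function.

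Let $\mathbf e$ be the normalized Brownian excursion. Le Gall [LG] proved that the tree coded by $\varepsilon\mathbf e$ satisfies an LDP with speed $\varepsilon^{-2}$. The rate is $2L(\mathcal T)^2$ in the Gromov–Hausdorff (GH) topology and $2\int q^{-1}d\lambda$ in the Gromov–Hausdorff–Prohorov (GHP) topology. His proof contracts Schilder's theorem for $\mathbf e$, which is due to Serlet [S]; see [FJ] for its Hölder version.

Beyond the Brownian case, the closest results I know are the following.

- Dort, Goldschmidt and Miermont [DGM] proved an LDP for the stable Lévy excursion, with speed $\varepsilon^{-\alpha/(\alpha-1)}$. The stable tree is not a continuous function of this excursion, and its deviations have a different speed.
- Duquesne and Wang [DW] found precise tail expansions for the height and diameter of stable trees. Haas [H] treated the height of fragmentation trees.
- For the height of conditioned Galton–Watson trees, Addario-Berry, Devroye and Janson [ADJ] proved a tail bound $Ce^{-cx^2}$ under finite variance. Kortchemski [K] proved bounds $Ce^{-cx^\delta}$, $\delta<\alpha$, in the stable case. Sharp deviation estimates for the height are known under exponential moments [FGOR].

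Fill and Janson [FJ, §1] point to deviations of other functionals of the finite trees as a more interesting problem that their methods do not reach.

### 1.2 Rate functions

Let $\mathcal C$ be the space of continuous $\omega:[0,1]\to\mathbb R_+$ vanishing at 0 and 1, with the uniform norm. Write $\operatorname{osc}(\omega,\delta)$ for the modulus of continuity and $[\omega]_\gamma$ for the Hölder seminorm. Let $\mathcal C^\gamma=\{\omega\in\mathcal C:\operatorname{osc}(\omega,\delta)=o(\delta^\gamma)\}$, with metric $[\omega-\omega']_\gamma$.

Each $\omega\in\mathcal C$ codes a tree $\mathcal T_\omega$ through the pseudometric $\omega(s)+\omega(t)-2\min_{[s,t]}\omega$. Let $p:[0,1]\to\mathcal T_\omega$ be the projection and $\mu_\omega$ the image of Lebesgue measure. The map $\omega\mapsto(\mathcal T_\omega,\mu_\omega)$ is GHP-continuous [LG, Lemma 7].

Let $\mathcal T_z$ be the set of descendants of $z$, including $z$. Then $p^{-1}(\mathcal T_z)=[t_-(z),t_+(z)]$, where $t_-(z)$ and $t_+(z)$ are the first and last visit times of $z$. Along a segment issued from the root, $t_-$ and $-t_+$ are increasing functions of the height. Their derivatives $q_-$ and $q_+$ are therefore defined $\lambda$-a.e.

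Given $\Phi:\mathbb R_+^2\to\mathbb R_+$, put
$$\Lambda(x,y)=\sup_{\theta\in\mathbb R_+^2}\{\Phi(\theta)-\theta_1x-\theta_2y\},\qquad I(\omega)=\int_{\mathcal T_\omega}\Lambda(q_-,q_+)\,d\lambda,$$
$$J(\mathcal T,\mu)=\int_{\mathcal T}\Lambda(q/2,q/2)\,d\lambda,\qquad J_0(\mathcal T)=\sup_{r>0}\{L(\mathcal T)\Phi(r,r)-r\}.$$
The main example is
$$\Phi_\alpha(\theta)=\frac{\theta_1-\theta_2}{\theta_1^{1/\alpha}-\theta_2^{1/\alpha}}=\int_0^1\alpha\big(x\theta_1^{1/\alpha}+(1-x)\theta_2^{1/\alpha}\big)^{\alpha-1}dx .$$
We write $\kappa_\alpha=(\alpha-1)^{\alpha-1}$.

### 1.3 Results

Let $H$ be the normalized excursion of the height process with branching mechanism $s^\alpha$ [D]. It codes the α-stable tree.

**Theorem 1.** *Let $1<\alpha\le2$ and $\Phi=\Phi_\alpha$. The following LDPs hold as $\varepsilon\to0$, with speed $\varepsilon^{-\alpha}$:*

1. *for $\varepsilon H$, in $\mathcal C$ and in every $\mathcal C^\gamma$ with $0<\gamma<1-1/\alpha$, with rate $I$;*
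2. *for $(\mathcal T_{\varepsilon H},\mu_{\varepsilon H})$ in the GHP topology, with rate $J=\kappa_\alpha\int q^{1-\alpha}d\lambda$;*
3. *for $\mathcal T_{\varepsilon H}$ in the GH topology, with rate $J_0=\kappa_\alpha L(\mathcal T)^\alpha$.*

For $\alpha=2$ we have $H=\sqrt2\,\mathbf e$, and parts 2 and 3 are Le Gall's theorems. For $\alpha<2$, the rate $I$ is not of the form $\int F(\dot\omega)\,dt$ (Remark 11).

Now let $(p_k)$ be an offspring law with mean 1, $p_0>0$ and $\gcd\{k:p_k>0\}=1$. Let $f$ be its generating function, $\mathsf T$ the Galton–Watson tree, and $\mathsf T_n$ this tree conditioned to have $n$ vertices. Set
$$\psi(s)=f(1-s)-1+s,\qquad g(r)=\mathbb E\,e^{-r|\mathsf T|},$$
$$\varphi(\theta)=\frac{\theta_1+\theta_2}2-\log\frac{f(g(\theta_1))-f(g(\theta_2))}{g(\theta_1)-g(\theta_2)},$$
where the last quotient is read as a derivative on the diagonal. We consider two regimes for the scale $a_n$ and the speed $v_n$.

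**(M)** $\psi$ is regularly varying at 0 with index $\alpha\in(1,2]$; equivalently, $(p_k)$ is in the domain of attraction of an α-stable law. Moreover $a_n/n\to0$ and $v_n:=n\psi(a_n/n)\to\infty$. We take $\Phi=\Phi_\alpha$.

**(L)** There is no further assumption on $(p_k)$, and $a_n=v_n=n$. We take $\Phi=\varphi$.

For a plane tree $\mathsf t$, add one edge below the root. Let $\Gamma_{\mathsf t}\in\mathcal C$ be the contour function of the resulting tree, with its $2|\mathsf t|$ unit steps run in total time 1.

**Theorem 2.** *In both regimes the following LDPs hold with speed $v_n$:*

1. *for $\omega_n:=\Gamma_{\mathsf T_n}/a_n$ in $\mathcal C$, with rate $I$. This also holds in $\mathcal C^\gamma$, for $0<\gamma<1-1/\alpha$ in (M) and for $0<\gamma<1$ in (L);*
2. *for $\mathsf T_n$ with edges of length $1/a_n$ and the uniform measure on vertices, in the GHP topology with rate $J$, and in the GH topology with rate $J_0$.*

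For example, finite variance $\sigma^2$ suffices for the Brownian rates to hold throughout $\sqrt n\ll a_n\ll n$, with $v_n\sim\sigma^2a_n^2/(2n)$. For Poisson offspring in (L), one finds $J_0=L+(1-L)\log(1-L)$ when $L\le1$.

For the application, define
$$Z_b=\int\mu(\mathcal T_z)^b\,\lambda(dz),\qquad \mathcal W=Z_1-Z_2=\tfrac12\iint d(z,z')\,\mu(dz)\mu(dz').$$
Their discrete versions, for $|\mathsf t|=n$, are $n^{-b}\sum_u|\mathsf t_u|^b$ and the normalized Wiener index $n^{-2}\sum_{\{u,u'\}}d(u,u')$. Here $\mathsf t_u$ is the subtree rooted at $u$.

**Corollary 3.** *Let $\alpha'=\alpha/(\alpha-1)$, and let $G$ and $c_G$ be as in the table.*

| $G$ | $c_G$ |
|---|---|
| height | $\kappa_\alpha$ |
| $Z_b$, $b>1/\alpha$ | $(\alpha b+\alpha-1)^{\alpha-1}$ |
| $\mathcal W$ | $\kappa_\alpha\big(\int_0^1(s(1-s))^{\alpha'}ds\big)^{1-\alpha}$ |

*For the stable tree, $\log\mathbb P(G>x)\sim-c_Gx^\alpha$ as $x\to\infty$. In regime (M),*
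$$\log\mathbb P(G(\mathsf T_n)>a_n)\sim-c_G\,n\psi(a_n/n).$$

The continuum height estimate is contained in [DW], and the Brownian estimate for $Z_b$, $b\ge1$, is in [FJ]. For $\alpha=2$ the last two constants are $2b+1$ and $30$. This answers both problems in [FJ, §4]: their constant $\gamma$ is $1/\sqrt{30}$ for the Wiener index, and $1/\sqrt{2b+1}$ for $1/2<b<1$.

To my knowledge, Theorem 1 for $\alpha<2$, Theorem 2 for general offspring laws, and the remaining cases of Corollary 3 are new.

We prove Theorem 2 by cutting pieces of spine out of the tree and inserting them again. The pieces are those of the classical size-biased tree [LPP]. In regime (M) these operations have bounded multiplicity, so $v_n$ may tend to infinity arbitrarily slowly. Theorem 1 then follows by a diagonal argument.

### 1.4 Standard facts

Put $\pi_n=\mathbb P(|\mathsf T|=n)$. By the Otter–Dwass formula, $\pi_n=n^{-1}\mathbb P(S_n=n-1)$, where $S_n$ is a sum of $n$ independent offspring variables.

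**(F1)** We have $\pi_n=e^{-o(n)}$. Indeed, $\mathbb P(S_n=n)$ is supermultiplicative, eventually positive, and not summable by recurrence, while $\mathbb P(S_n=n-1)\ge p_0\mathbb P(S_{n-1}=n-1)$.

The next two facts assume that $\psi$ is regularly varying with index $\alpha\in(1,2]$.

**(F2)** By Gnedenko's local limit theorem, $\pi_n$ is regularly varying with index $-1-1/\alpha>-2$ (see [K, §2]). Potter's bounds [BGT] then give $\max_{\delta n\le m\le n}\pi_m\le C\delta^{-2}\pi_n$ whenever $\pi_n>0$.

**(F3)** Define $b_n$ by $n\psi(b_n/n)=1$. This sequence is regularly varying with index $1-1/\alpha$, and $\Gamma_{\mathsf T_n}/b_n\to H$ in law in $\mathcal C$ [A, D]. The measure $\mu_H$ has no atoms and is carried by the leaves [DLG, §4]. Hence $H$ is a.s. monotone on no interval.

## 2. Bands

Both choices of $\Phi$ are continuous, concave, symmetric and unbounded, and vanish at 0. Concavity follows from (2) and (3) below. For $\ell,x,y>0$ put
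$$W(\ell,x,y)=\ell\Lambda(x/\ell,y/\ell)=\sup_{\theta\in\mathbb R_+^2}\{\ell\Phi(\theta)-\theta_1x-\theta_2y\}.$$
This function is nonnegative, lower semicontinuous and homogeneous of degree one. If $q_1,q_2\ge0$ are functions on a segment of length $\ell$, with integrals at most $x$ and $y$, then
$$W(\ell,x,y)\le\int\Lambda(q_1,q_2)\,d\lambda. \tag{1}$$
To see this, integrate $\Phi(\theta)-\theta_1q_1-\theta_2q_2\le\Lambda(q_1,q_2)$.

A *band* of $\omega$ is a quadruple $s<s'\le t'<t$ with $p(s)=p(t)$, $p(s')=p(t')$ and $\omega(s)<\omega(s')$.

- Its *levels* are $h=\omega(s)$ and $h'=\omega(s')$.
- Its *sides* are the intervals $(s,s')$ and $(t',t)$.
- Its *parameters* are $(\ell,x,y)=(h'-h,\,s'-s,\,t-t')$, and its *cost* is $W(\ell,x,y)$.

Bands are *disjoint* if their sides are disjoint. Two disjoint bands are either nested or side by side. The left and right sides of a finite disjoint family therefore form a word of matched parentheses, which we call its *pattern*.

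**Lemma 4.** *$I(\omega)$ is the supremum of the total cost of finite disjoint families of bands of $\omega$.*

*Proof.* Associate with a band the segment from $p(s)$ to $p(s')$. An interior point $z$ of this segment has $t_-(z)\in(s,s')$ and $t_+(z)\in(t',t)$. So disjoint bands give segments with disjoint interiors, and on each segment $\int q_-d\lambda\le x$ and $\int q_+d\lambda\le y$. By (1), the total cost is at most $I(\omega)$.

Conversely, let $S$ be a subtree spanned by the root and finitely many points, with the root counted as a vertex. Divide each edge of $S$ into $N$ equal pieces, and discard the first and the last. A remaining piece from $z$ up to $z'$ gives the band $(t_-(z),t_-(z'),t_+(z'),t_+(z))$. Its sides lie in $p^{-1}(\mathcal T_z\setminus\mathcal T_{z'})$, so these bands are disjoint.

Their total cost is the integral, over the retained pieces, of $\Lambda$ evaluated at the difference quotients of $(t_-,-t_+)$. These quotients converge a.e. to $(q_-,q_+)$ as $N\to\infty$. By lower semicontinuity and Fatou's lemma, the supremum is at least $\int_S\Lambda(q_-,q_+)d\lambda$. Now let $S$ increase so as to exhaust the skeleton. ∎

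Call $\omega$ *polygonal* if it has a finite disjoint family of bands whose sides cover $[0,1]$ up to a finite set, and $\omega$ is affine on each side. Such a family is a *tiling*. On the segment of one of its bands, $(q_-,q_+)=(x/\ell,y/\ell)$. Hence $I(\omega)$ equals the cost of any tiling. Cutting the bands at intermediate levels gives tilings with arbitrarily short sides.

**Lemma 5.** *For $\omega\in\mathcal C$ and $\varepsilon>0$ there is a polygonal $\tilde\omega$ with $\|\tilde\omega-\omega\|\le\varepsilon$ and $I(\tilde\omega)\le I(\omega)+\varepsilon$.*

*Proof.* If $\omega=0$, take a symmetric tent of small height $\ell$. Its cost is $O(\ell)$, because $\Phi(\theta)\le C(1+|\theta|)$.

Otherwise, choose a partition of $[0,1]$ that contains a point where $\omega>0$, such that $\omega$ oscillates by at most $\varepsilon/2$ on each interval. Add a minimizer from each interval. Then:

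(P) on each interval, the minimum of $\omega$ is attained at an endpoint.

Let $V$ be the set of values of $\omega$ at the partition points. In each interval whose endpoint values increase, add the last passage time at every intermediate level of $V$. In each interval whose endpoint values decrease, add the first passage times. Finally, merge each run of intervals with equal endpoint values into a neighbouring interval with unequal endpoint values. Property (P) is preserved, and all oscillations are at most $\varepsilon$.

The successive values now form a nearest-neighbour path in $V$ from 0 to 0. Match each step from $h$ up to $h'$ with the next step from $h'$ down to $h$. By (P), each matched pair is a band both of $\omega$ and of its linear interpolation $\tilde\omega$. These bands tile $\tilde\omega$, and Lemma 4 gives $I(\tilde\omega)\le I(\omega)$. ∎

Let $|\mathsf t|=n$, with the root in generation 0. For an integer $j\ge0$, the components of $\{\Gamma_{\mathsf t}>j\}$ correspond to the vertices $u$ of generation $j$. The component $O_u$ has length $|\mathsf t_u|/n$, and $O_{u'}\subset O_u$ exactly when $u'\in\mathsf t_u$.

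**Lemma 6.** *Fix a band of $\omega$ with levels $h<h'$, and $0<\varepsilon<(h'-h)/3$. There is $\delta>0$ with the following property. Suppose $\|\Gamma_{\mathsf t}/a-\omega\|<\varepsilon$, and let $j$ be an integer in $[a(h+\varepsilon),a(h'-2\varepsilon)]$. Then $\mathsf t$ has a vertex $u$ of generation $j$ such that $|\mathsf t_u|\ge\delta|\mathsf t|$ and $O_u$ has one endpoint in each side of the band.*

*Proof.* Let $\delta$ be the length of the component of $\{\omega>h'-\varepsilon\}$ containing $[s',t']$. On this component $\Gamma_{\mathsf t}>j$, whereas $\Gamma_{\mathsf t}(s)<j$ and $\Gamma_{\mathsf t}(t)<j$. ∎

## 3. Pieces of spine

A *context* $\mathsf c$ of length $\ell\ge1$ is a finite plane tree with a distinguished leaf, the *hole*, in generation $\ell$. Its *spine* is the path from the root to the hole. Let $X(\mathsf c)$ be $\ell/2$ plus the number of vertices strictly to the left of the spine. Define $Y(\mathsf c)$ in the same way on the right. Thus $X+Y$ is the number of vertices other than the hole.

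The weight $w(\mathsf c)$ is the product of $p_{k(u)}$ over these vertices, where $k(u)$ is the number of children of $u$. For a tree, put $w(\mathsf t)=\mathbb P(\mathsf T=\mathsf t)$.

A context of length $\ell$ is a concatenation of $\ell$ contexts of length one. For length one,
$$\sum_{\mathsf c}w(\mathsf c)e^{-\theta_1X-\theta_2Y}=e^{-(\theta_1+\theta_2)/2}\sum_kp_k\sum_{i+j=k-1}g(\theta_1)^ig(\theta_2)^j=e^{-\varphi(\theta)}.$$
This equals 1 at $\theta=0$. So $w$ defines a probability measure $Q_\ell$ on contexts of length $\ell$. Under $Q_\ell$, the pair $(X,Y)$ is a sum of $\ell$ i.i.d. vectors, and
$$Q_\ell\big[e^{-\theta_1X-\theta_2Y}\big]=e^{-\ell\varphi(\theta)}. \tag{2}$$

If $\psi$ is regularly varying with index $\alpha$, then for $\theta\in\mathbb R_+^2$,
$$\lim_{s\downarrow0}\frac{s}{\psi(s)}\,\varphi(\psi(s)\theta)=\Phi_\alpha(\theta). \tag{3}$$
To prove this, put $\bar g=1-g$. The equation $g(r)=e^{-r}f(g(r))$ gives $\psi(\bar g(r))=(e^r-1)g(r)\sim r$ as $r\to0$. Hence $\bar g(\psi(s)\theta_i)/s\to\theta_i^{1/\alpha}$. Also
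$$\varphi(\theta)=\frac{\theta_1+\theta_2}2-\log\Big(1-\int_0^1\psi'\big(x\bar g(\theta_1)+(1-x)\bar g(\theta_2)\big)dx\Big).$$
By convexity, $s\psi'(sx)/\psi(s)\to\alpha x^{\alpha-1}$ locally uniformly in $x\ge0$, and (3) follows.

Thus in both regimes
$$\frac{a_n}{v_n}\,\varphi(v_n\theta/n)\longrightarrow\Phi(\theta). \tag{4}$$

**Lemma 7.** *Let $\ell,x,y>0$, and let $\ell_n\sim\ell a_n$ be integers. Then*
$$\limsup v_n^{-1}\log Q_{\ell_n}(X\le xn,\ Y\le yn)\le-W(\ell,x,y).$$
*Moreover, for some sequence $\delta_n\to0$,*
$$\liminf v_n^{-1}\log Q_{\ell_n}\big(|(X,Y)/n-(x,y)|<\delta_n\big)\ge-W(\ell,x,y).$$

*Proof.* The first bound is Chernoff's inequality with (2) and (4). By a diagonal argument, it suffices to prove the second with a fixed $\delta>0$ in place of $\delta_n$.

In (L), the Laplace transform of $(X,Y)$ is infinite outside $\mathbb R_+^2$, because $|\mathsf T|$ has no exponential moment by (F1). So $\Lambda$ is the Cramér rate function of $(X,Y)$ under $Q_1$. The claim is then Cramér's lower bound, which needs no moment assumption [DZ, §6.1].

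In (M), put $z=(x,y)$. Since $\Phi_\alpha$ is homogeneous of degree $1-1/\alpha\in(0,1)$, the function $\ell\Phi_\alpha(\theta)-\theta\cdot z$ attains its maximum at some $\theta^*\ne0$. For $\theta_1>0$,
$$\Phi_\alpha(\theta_1,r)-\Phi_\alpha(\theta_1,0)\sim\theta_1^{1-2/\alpha}r^{1/\alpha}\qquad(r\downarrow0).$$
So $\theta^*$ is not on an axis, and $\ell\nabla\Phi_\alpha(\theta^*)=z$.

Put $U_n=(X,Y)/n$, and let $\tilde Q$ be the probability measure proportional to $e^{-v_n\theta^*\cdot U_n}Q_{\ell_n}$. For small $\zeta\in\mathbb R^2$, (4) gives
$$v_n^{-1}\log\tilde Q\big[e^{-v_n\zeta\cdot U_n}\big]\to-\ell\big(\Phi_\alpha(\theta^*+\zeta)-\Phi_\alpha(\theta^*)\big)=-\zeta\cdot z+o(|\zeta|).$$
By Chernoff's inequality, $U_n\to z$ in $\tilde Q$-probability. Undoing the tilt on $\{|U_n-z|<\delta'\}$, where $\delta'<\delta$, gives the lower bound $-W(\ell,x,y)-\delta'|\theta^*|$. Let $\delta'\to0$. ∎

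Let $|\mathsf t|=n$. An *occurrence* is a pair $(u,u')$ with $u$ a strict ancestor of $u'$. Its context is $\mathsf t_u$ with $\mathsf t_{u'}$ replaced by the hole, and its *levels* are the generations of $u$ and $u'$. It is *δ-heavy* if $|\mathsf t_{u'}|\ge\delta n$.

The set $O_u\setminus O_{u'}$ consists of two intervals, of lengths $X/n$ and $Y/n$. Occurrences are *disjoint* if the vertex sets $\mathsf t_u\setminus\mathsf t_{u'}$ are disjoint. This holds whenever the sets $O_u\setminus O_{u'}$ are disjoint.

To *remove* an occurrence, replace $\mathsf t_u$ by $\mathsf t_{u'}$. The inverse operation *inserts* its context $\mathsf c$ at $u'$, and multiplies the weight by $w(\mathsf c)$.

**Lemma 8.** *For $1\le i\le k$, fix integers $h_i\ge0$ and $\ell_i\ge1$, and a set $A_i$ of contexts of length $\ell_i$. The probability that $\mathsf T_n$ has $k$ disjoint δ-heavy occurrences, the $i$-th with levels $(h_i,h_i+\ell_i)$ and context in $A_i$, is at most*
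$$(2^k/\delta)^k\ \max_{\delta n\le m\le n}\frac{\pi_m}{\pi_n}\ \prod_{i=1}^kQ_{\ell_i}(A_i).$$

*Proof.* Assume $h_1\le\dots\le h_k$. For each tree $\mathsf t$ in the event, choose such occurrences $(u_i,u_i')$, with contexts $\mathsf c_i$. Remove them in order, obtaining $\mathsf t=\mathsf t^0,\dots,\mathsf t^k$.

For $j>i$, the vertex $u_j$ either lies in $\mathsf t_{u_i'}$ or is incomparable with $u_i$. So the $i$-th removal leaves $\mathsf t_{u_j}$ intact. Consequently the subtree of $u_i'$ in $\mathsf t^i$ has size at least $\delta n$. In particular $|\mathsf t^k|\ge\delta n$.

The generation of $u_i'$ in $\mathsf t^i$ is $h_i$ minus the sum of some of the $\ell_j$, $j<i$. Each generation contains at most $1/\delta$ vertices with subtree size at least $\delta n$. Given $\mathsf t^i$ and $\mathsf c_i$, there are therefore at most $2^k/\delta$ possibilities for $\mathsf t^{i-1}$.

Thus the map $\mathsf t\mapsto(\mathsf t^k,\mathsf c_1,\dots,\mathsf c_k)$ is at most $(2^k/\delta)^k$-to-one. We have $w(\mathsf t)=w(\mathsf t^k)\prod w(\mathsf c_i)$, and the contexts determine $|\mathsf t^k|$. Sum over $\mathsf t^k$, then over the contexts, and divide by $\pi_n$. ∎

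## 4. Exponential tightness

In (L), $\omega_n$ is 2-Lipschitz. In (M) we use the following non-asymptotic bound.

**Proposition 9.** *Let $\psi$ be regularly varying with index $\alpha\in(1,2]$, and let $0<\gamma<1-1/\alpha$. There is $C$ such that, whenever $\pi_n>0$, $0<a\le n$, $v:=n\psi(a/n)\ge1$ and $M\ge1$,*
$$\mathbb P\big([\Gamma_{\mathsf T_n}]_\gamma>CMa\big)\le Ce^{-Mv}.$$

*Proof.* The constants below do not depend on $n$, $a$ or $M$. Fix $\beta\in(\gamma,1-1/\alpha)$ and put $\varphi_0(r)=\varphi(r,0)$.

By (3), $\varphi_0$ is regularly varying at 0 with index $1-1/\alpha$, and $\varphi_0(\psi(s))\ge c\psi(s)/s$ on $(0,1]$. Also $\varphi_0(r)\ge r/2$, since $X\ge1/2$. Potter's bounds for $r'\le1$, together with the last inequality for $r'>1$, give $\varphi_0(r')\ge c(r'/r)^\beta\varphi_0(r)$ whenever $0<r\le\min(1,r')$. Hence, for some $c_0>0$,
$$a\,\varphi_0(2^jv/n)\ge c_02^{j\beta}v\qquad(j\ge0).$$
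Moreover $\psi(s)\le Cs^{1/(1-\gamma)}$, so $v\ge1$ implies $a\ge cn^\gamma$.

Fix a constant $A\ge3/c_0$ such that $Aa\ge n^\gamma$. For $0\le j\le N:=\lfloor\log_2n\rfloor$, put
$$\ell_j=\lceil AMa2^{-j\gamma}\rceil\le2AMa2^{-j\gamma},\qquad R_j=2\sum_{i=j}^N\ell_i\le CMa2^{-j\gamma}.$$
Call an occurrence *$j$-bad* if:

- its levels are $(m\ell_j,(m+1)\ell_j)$ for an integer $m$ with $m\ell_j\le R_0$;
- it is $2^{-j-1}$-heavy;
- $\min(X,Y)\le2^{-j}n$.

*Bad occurrences are unlikely.* Chernoff's inequality with parameter $2^jv/n$ gives
$$Q_{\ell_j}\big(\min(X,Y)\le2^{-j}n\big)\le2\exp\big(v-3Mv2^{j(\beta-\gamma)}\big)\le2\exp\big(-Mv-2^{j(\beta-\gamma)}\big).$$
There are at most $C2^{j\gamma}$ values of $m$. By Lemma 8 with $k=1$ and (F2), a bad occurrence exists with probability at most
$$Ce^{-Mv}\sum_{j\ge0}2^{j(\gamma+3)}\exp\big(-2^{j(\beta-\gamma)}\big)\le C'e^{-Mv}.$$
From now on let $\mathsf t$ be a tree of size $n$ with no bad occurrence.

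*Small subtrees are short.* Consider an ancestral line that stays in generations at most $R_0$ and starts at a vertex with subtree size at most $2^{-j}n$. Its first $2\ell_j$ steps contain an occurrence with levels $(m\ell_j,(m+1)\ell_j)$. This occurrence satisfies the first and third conditions above, so it is not heavy. After these steps the subtree size is therefore less than $2^{-j-1}n$.

Iterating, after $R_j$ steps the size would be less than $2^{-N-1}n<1$, which is impossible. Starting from the root with $j=0$ shows that $\mathsf t$ has height less than $R_0$. The restriction on generations is thus void, and
$$|\mathsf t_u|\le2^{-j}n\quad\Longrightarrow\quad\operatorname{height}(\mathsf t_u)<R_j. \tag{5}$$

*Increments.* Suppose that $|s-t|\le2^{-j}$ and $\Gamma_{\mathsf t}(t)-\Gamma_{\mathsf t}(s)>R_j+2\ell_j$. Let $m\ell_j$ be the least multiple of $\ell_j$ that is at least $\Gamma_{\mathsf t}(s)$. Let $u$ and $u'$ be the vertices of generations $m\ell_j$ and $(m+1)\ell_j$ with $t\in O_{u'}\subset O_u$.

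Since $s\notin O_u$, one component of $O_u\setminus O_{u'}$ lies between $s$ and $t$. Hence $\min(X,Y)\le2^{-j}n$. The height of $\mathsf t_{u'}$ is at least $R_j$, so $|\mathsf t_{u'}|>2^{-j}n$ by (5). Thus $(u,u')$ is $j$-bad, a contradiction.

Increments over time at most $2^{-j}$ are therefore at most $2R_j$, for every $j\le N$. For $|s-t|\le1/n$, the increment is at most $2n|s-t|\le2Aa|s-t|^\gamma$. Together these bounds give $[\Gamma_{\mathsf t}]_\gamma\le CMa$. ∎

By Arzelà–Ascoli, $(\omega_n)$ is exponentially tight in $\mathcal C$ in both regimes.

## 5. The local estimates

**Proposition 10.** *In both regimes, for every $\omega\in\mathcal C$,*
$$\lim_{\varepsilon\to0}\limsup_{n}v_n^{-1}\log\mathbb P(\|\omega_n-\omega\|<\varepsilon)\le-I(\omega),$$
*and for every $\varepsilon>0$,*
$$\liminf_nv_n^{-1}\log\mathbb P(\|\omega_n-\omega\|<\varepsilon)\ge-I(\omega).$$

*Proof of the upper bound.* Fix finitely many disjoint bands of $\omega$, with levels $(h_i,h_i')$ and parameters $(\ell_i,x_i,y_i)$. Take $\varepsilon<\min_i\ell_i/3$. On $\{\|\omega_n-\omega\|<\varepsilon\}$ and for large $n$, Lemma 6 gives disjoint δ-heavy occurrences with levels
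$$\lceil a_n(h_i+\varepsilon)\rceil,\qquad\lfloor a_n(h_i'-2\varepsilon)\rfloor,$$
and with $X\le x_in$ and $Y\le y_in$. Here $\delta$ does not depend on $n$.

The prefactor in Lemma 8 is bounded in (M) by (F2), and is $e^{o(n)}$ in (L) by (F1). By Lemma 7, the limsup is at most $-\sum_iW(\ell_i-3\varepsilon,x_i,y_i)$. Let $\varepsilon\to0$, using lower semicontinuity, and apply Lemma 4.

*Proof of the lower bound.* By Lemma 5 we may assume that $\omega$ is polygonal and $I(\omega)<\infty$. It suffices to treat the ball of radius $3\varepsilon$. By Section 4, we can choose $\delta\in(0,1)$ such that $\operatorname{osc}(\omega,\delta)\le\varepsilon$ and
$$\limsup v_n^{-1}\log\mathbb P(\operatorname{osc}(\omega_n,\delta)>\varepsilon)<-I(\omega)-1. \tag{6}$$
Take a tiling of $\omega$ by $k$ bands with parameters $(\ell_i,x_i,y_i)$ and sides of length at most $\delta/2$. Let $0=\tau_0<\dots<\tau_{2k}=1$ be the endpoints of the sides. Fix $0<\eta<\delta/2$ with $\eta(1+\|\omega\|)<\varepsilon$.

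We build trees by inserting $k$ contexts into a small tree, the core. The size of the core is chosen to make the total size exactly $n$.

**Step 1: contexts.** Put $\ell_{i,n}=\lfloor(1-\eta)\ell_ia_n\rfloor$. By Lemma 7 and homogeneity, there are sets $A_{i,n}$ of contexts of length $\ell_{i,n}$, on which $(X,Y)/n=(1-\eta)(x_i,y_i)+o(1)$ uniformly, such that
$$\prod_iQ_{\ell_{i,n}}(A_{i,n})\ge e^{-v_n(I(\omega)+o(1))}. \tag{7}$$
For $\mathsf c_i\in A_{i,n}$, the integer $m=n-\sum_i(X+Y)(\mathsf c_i)$ equals $(\eta+o(1))n$, uniformly.

**Step 2: cores.** For each such $m$ we define a set of trees of size $m$, called cores. Each core has distinct marked vertices $u_1,\dots,u_k$ whose intervals $O_{u_i}$ are nested and ordered like the bands of the tiling. We require, uniformly in $m$:

- (a) the total weight of the cores is at least $e^{-o(v_n)}\pi_n$;
- (b) every core has height at most $(\eta+o(1))a_n$;
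- (c) given the tree obtained by inserting each $\mathsf c_i$ at $u_i$, there are at most $e^{o(v_n)}$ possibilities for $(u_1,\dots,u_k)$.

*Regime (L).* Take $d\ge2$ with $p_d>0$. Fix a complete $d$-ary tree $\mathsf t^*$ that is deep enough to contain marked vertices with the required pattern. The cores are obtained by replacing one fixed leaf of $\mathsf t^*$ by an arbitrary tree of size $m-|\mathsf t^*|+1$. Then (a) follows from (F1), (b) holds because the height is at most $m$, and (c) holds with the bound $n^k$.

*Regime (M).* By (F3), there is a nowhere monotone function $\omega^*$ in the support of the law of $H$. It is not unimodal on any component of a set $\{\omega^*>h\}$, $h\ge0$. So each such component contains two disjoint components at a higher level. By induction, $\omega^*$ has a disjoint family of bands with the required pattern.

Let $(h_i^*,h_i^{**})$ be their levels, and fix $0<\varepsilon^*<\min_i(h_i^{**}-h_i^*)/3$. Put $b=b_{\lfloor\eta n\rfloor}$. The cores are the trees $\mathsf t'$ of size $m$ with
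$$\|\Gamma_{\mathsf t'}/b-\omega^*\|<\varepsilon^*.$$
Lemma 6 provides marked vertices $u_i$ with the required pattern, in generations $\lceil b(h_i^*+\varepsilon^*)\rceil$. Their subtree sizes are at least $\delta^*n$, for a constant $\delta^*>0$.

Since $b_m/b\to1$, (F3) shows that $\mathsf T_m$ is a core with probability bounded away from 0. Also $\pi_m/\pi_n$ is bounded away from 0 by (F2). This proves (a). Property (b) holds because $v_n\to\infty$ implies $b_n=o(a_n)$.

After the insertions, the generation of $u_i$ has increased by the sum of $\ell_{j,n}$ over those $j$ for which $u_j$ is an ancestor of, or equal to, $u_i$. This sum is determined by the pattern. So $u_i$ lies in a known generation and has subtree size at least $\delta^*n$. This proves (c) with the bound $(\delta^*)^{-k}$.

**Step 3: counting.** Let $E_n$ be the set of all trees obtained by these insertions. They have exactly $n$ vertices. The tree and its marked vertices determine the contexts and the core, since $\mathsf c_i$ lies between $u_i$ and its $\ell_{i,n}$-th ancestor. By (7), (a) and (c),
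$$\mathbb P(\mathsf T_n\in E_n)\ge e^{-v_n(I(\omega)+o(1))}. \tag{8}$$

**Step 4: shape.** The contour of $\mathsf t\in E_n$ is the contour of the core with $2k$ pieces inserted, in the order of the sides of the tiling. The two pieces coming from $\mathsf c_i$ have durations $X(\mathsf c_i)/n$ and $Y(\mathsf c_i)/n$, and increments $\ell_{i,n}$ and $-\ell_{i,n}$. The core takes total time $\eta+o(1)$.

Let $\sigma_j$ be the time at which the $j$-th piece ends. Using (b), we get
$$|\sigma_j-\tau_j|\le\eta+o(1),\qquad|\Gamma_{\mathsf t}(\sigma_j)/a_n-\omega(\tau_j)|\le\eta(1+\|\omega\|)+o(1).$$
For large $n$, every $s\in[0,1]$ is within $\delta$ of both $\tau_j$ and $\sigma_j$ for some $j\ge1$. So $\mathsf T_n\in E_n$ and $\operatorname{osc}(\omega_n,\delta)\le\varepsilon$ together imply $\|\omega_n-\omega\|<3\varepsilon$. The lower bound follows from (6) and (8). ∎

## 6. Proofs of the theorems

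### Theorem 2, part 1

Proposition 10 and exponential tightness give the LDP in $\mathcal C$, including goodness of $I$ [DZ, Theorem 4.1.11 and Lemma 1.2.18].

For $\gamma<\gamma'$, the sets $\{[\omega]_{\gamma'}\le R\}$ are compact in $\mathcal C^\gamma$. Section 4 therefore gives exponential tightness in $\mathcal C^\gamma$. The LDP lower bound, applied to the complements of these sets, shows that $\{I<\infty\}\subset\mathcal C^\gamma$. The LDP in $\mathcal C^\gamma$ now follows from [DZ, Lemma 4.1.5 and Corollary 4.2.6].

### Theorem 2, part 2

As in [LG], we use the contraction principle and approximation by finite subtrees. The rescaled measured tree $\mathsf T_n$ is within GHP distance $O(1/a_n)$ of $(\mathcal T_{\omega_n},\mu_{\omega_n})$. It therefore satisfies an LDP with the lower semicontinuous rate
$$\tilde J(\mathcal T,\mu)=\inf\{I(\omega):(\mathcal T_\omega,\mu_\omega)=(\mathcal T,\mu)\}.$$
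We show that $\tilde J=J$. By concavity and symmetry of $\Phi$,
$$\Lambda(q/2,q/2)=\sup_{r>0}\{\Phi(r,r)-rq\}\le\Lambda(x,y)\qquad\text{if }x+y=q. \tag{9}$$

Let $\omega$ code $(\mathcal T,\mu)$, and project $\mu$ onto a segment $[\rho,z_0]$. The projected measure gives $[z,z_0]$ the mass $\mu(\mathcal T_z)=t_+(z)-t_-(z)$. It differs from the restriction of $\mu$ by an atomic measure, since the complement of the segment has countably many components. Differentiating gives $q_-+q_+=q$ a.e. By (9), $\tilde J\ge J$.

Conversely, suppose that $J(\mathcal T,\mu)<\infty$. The trivial tree is coded by $\omega=0$, so assume $\mathcal T$ is nontrivial. Since $\Lambda(0,0)=\infty$, we have $q>0$ a.e. Take an $\varepsilon$-dense finite subtree containing the root, and subdivide it into edges $e$ of length $\ell_e\le\varepsilon$. Project $\mu$ onto it, assigning the mass of each vertex to one adjacent edge. Edge $e$ receives a mass $m_e\ge\int_eq\,d\lambda>0$.

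Let $\omega^\varepsilon$ be a polygonal contour of this subtree that spends time $m_e/2$ on each traversal of $e$. By (1),
$$I(\omega^\varepsilon)=\sum_eW(\ell_e,m_e/2,m_e/2)\le J(\mathcal T,\mu).$$
The measured trees coded by $\omega^\varepsilon$ converge to $(\mathcal T,\mu)$ as $\varepsilon\to0$. Lower semicontinuity gives $\tilde J\le J$.

A second contraction gives the GH rate $\inf_\mu J(\mathcal T,\mu)$. By (9), $J\ge L(S)\Phi(r,r)-r$ for every finite subtree $S$ and every $r>0$. Hence $J\ge J_0$, and both are infinite if $L(\mathcal T)=\infty$. If $0<L(\mathcal T)<\infty$, equality holds for $\mu=\lambda/L(\mathcal T)$. Both rates vanish on the trivial tree. ∎

### Theorem 1

Use the offspring generating function $f(s)=s+(1-s)^\alpha/3$. It is critical and aperiodic, with $\psi(s)=s^\alpha/3$. For $a=b_n/\varepsilon$ we then have $n\psi(a/n)=\varepsilon^{-\alpha}$.

Let $\varepsilon_k\to0$. By (F3) and Skorokhod's representation theorem, we can choose a coupling and an increasing sequence $n_k$ such that $b_{n_k}/(\varepsilon_kn_k)\to0$ and
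$$\mathbb P\big(\|\Gamma_{\mathsf T_{n_k}}/b_{n_k}-H\|>1\big)\le\exp(-k\varepsilon_k^{-\alpha}).$$
Put $a_{n_k}=b_{n_k}/\varepsilon_k$, and $a_n=n/\log n$ for the other large $n$. This sequence satisfies (M). The sequences $\varepsilon_kH$ and $\omega_{n_k}$ are exponentially equivalent at speed $v_{n_k}=\varepsilon_k^{-\alpha}$. By Theorem 2 and [DZ, Theorem 4.2.13], $\varepsilon_kH$ satisfies the LDP in $\mathcal C$ with rate $I$. Since $(\varepsilon_k)$ was arbitrary, so does the family $\varepsilon H$.

The sets $\{[\omega]_\gamma>R\}$ are open in $\mathcal C$. So Proposition 9 passes to the limit:
$$\mathbb P([\varepsilon H]_\gamma>CM)\le Ce^{-M\varepsilon^{-\alpha}}\qquad(\varepsilon\le1\le M).$$
The Hölder, GHP and GH statements now follow exactly as for Theorem 2. Since $\Phi_\alpha(r,r)=\alpha r^{1-1/\alpha}$, maximizing over $r$ gives $\Lambda(q/2,q/2)=\kappa_\alpha q^{1-\alpha}$ and $J_0=\kappa_\alpha L^\alpha$. ∎

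**Remark 11.** Let $\Phi=\Phi_\alpha$. Concavity and subadditivity of $x^{\alpha-1}$ show that $\Phi_\alpha(\theta)$ lies between $\alpha/2$ and $1$ times $\theta_1^{1-1/\alpha}+\theta_2^{1-1/\alpha}$. So $W(\ell,x,y)$ lies between $2^{-\alpha}\kappa_\alpha$ and $\alpha^{-\alpha}\kappa_\alpha$ times $\ell^\alpha(x^{1-\alpha}+y^{1-\alpha})$. It follows that
$$2^{-\alpha}\kappa_\alpha\int_0^1|\dot\omega|^\alpha\,dt\le I(\omega)\le\alpha^{-\alpha}\kappa_\alpha\int_0^1|\dot\omega|^\alpha\,dt,$$
where the integral is infinite unless $\omega$ is absolutely continuous. The upper bound uses Lemma 4 and Jensen's inequality. The lower bound uses Lemma 5 and lower semicontinuity of $\int|\dot\omega|^\alpha$. For $\alpha=2$ this gives Schilder's rate $\frac14\int\dot\omega^2$.

For $\alpha<2$, the rate $I$ is not of the form $\int F(\dot\omega)\,dt$. If it were, trapezoidal functions would give $\Lambda(x,y)=xF(1/x)+yF(-1/y)$. By duality, $\Phi_\alpha$ would then be a sum of functions of one variable. But $\Phi_\alpha(1,1)+\Phi_\alpha(0,0)=\alpha$, while $\Phi_\alpha(1,0)+\Phi_\alpha(0,1)=2$.

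## 7. Proof of Corollary 3

We follow [FJ] in reducing the tails to a variational problem by homogeneity. We then solve that problem on the tree.

**Reduction.** The height is continuous on $\mathcal C$. For $b>1/\alpha$, choose $\gamma$ with $\max(0,1-b)<\gamma<1-1/\alpha$. Let $\sigma_\omega(t,r)$ be the length of the component of $\{\omega\ge\omega(t)-r\}$ containing $t$. By Fubini's theorem,
$$Z_b(\omega)=\int_0^1dt\int_0^{\omega(t)}\sigma_\omega(t,r)^{b-1}\,dr .$$
In this range, $(r/[\omega]_\gamma)^{1/\gamma}\le\sigma_\omega(t,r)\le1$. If $\|\omega'-\omega\|\le\varepsilon<r/2$, then
$$\sigma_\omega(t,r-2\varepsilon)\le\sigma_{\omega'}(t,r)\le\sigma_\omega(t,r+2\varepsilon).$$
Since $\sigma_\omega(t,\cdot)$ is monotone, dominated convergence shows that $Z_b$ is continuous on $\mathcal C^\gamma$. Hence so is $\mathcal W=Z_1-Z_2$.

For $|\mathsf t|=n$ we have $Z_b(\Gamma_{\mathsf t})=n^{-b}\sum_u\int_0^1(|\mathsf t_u|-x)^b\,dx$. This differs from the discrete functional by $O(1+n^{1-b})=o(a_n)$. The errors for the height and for $\mathcal W$ are $O(1)$.

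Each $G$ is homogeneous of degree 1 in $\omega$, and $I$ is homogeneous of degree $\alpha$. By the contraction principle, it remains to prove that $I\ge c_GG^\alpha$, with equality for some $\omega$ satisfying $0<G(\omega)<\infty$. For the height this follows from $I\ge\kappa_\alpha L^\alpha$, with equality for a symmetric tent.

**The variational problem.** Let $I(\omega)<\infty$, and put $m(z)=\mu(\mathcal T_z)$ and $\nu=q\lambda\le\mu$. The other functionals have the form $G=\int F(m)\,d\lambda$, with $F(s)=s^b$ or $F(s)=s(1-s)$. We claim that
$$\nu(m>s)\le1-s\quad(0<s<1),\qquad\nu(s<m<1-s)\le1-2s\quad(0<s<\tfrac12). \tag{10}$$

For a Borel set $U$ and a real Borel function $D$, the usual quantile inequality gives
$$\mu\big\{z\in U:\ \mu(U\cap\{D>D(z)\})>s\big\}\le(\mu(U)-s)_+ . \tag{11}$$
For $\nu$-a.e. $z$, the set $\mathcal T\setminus\{z\}$ has exactly two components, with masses $m(z)$ and $1-m(z)$. Call such a point regular. If $D=d(z_0,\cdot)$ and $z\ne z_0$, the component not containing $z_0$ lies in $\{D>D(z)\}$.

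Taking $z_0=\rho$ and $U=\mathcal T$ in (11) gives the first inequality in (10). For the second, take a regular $z_0$ with $s<m(z_0)<1-s$; if there is none, the claim is trivial. Apply (11) to each of the two components $U$ of $\mathcal T\setminus\{z_0\}$. The two bounds add up to $1-2s$. This proves (10).

By the layer-cake formula, (10) gives $\int F(m)^{\alpha'}d\nu\le\int_0^1F^{\alpha'}ds$ for both choices of $F$. Hölder's inequality and $I\ge J$ then give
$$G^\alpha\le\Big(\int F(m)^{\alpha'}q\,d\lambda\Big)^{\alpha-1}\int q^{1-\alpha}\,d\lambda\le\Big(\int_0^1F^{\alpha'}ds\Big)^{\alpha-1}\frac{I(\omega)}{\kappa_\alpha}.$$
Equality holds for
$$\omega(t)=\int_{|2t-1|}^1F(s)^{1/(\alpha-1)}\,ds,$$
for which $G=I/\kappa_\alpha=\int_0^1F^{\alpha'}ds$. Thus $c_G=\kappa_\alpha\big(\int_0^1F^{\alpha'}ds\big)^{1-\alpha}$, which gives the values in the table. ∎
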